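# Quenching of Local Moments in the Doped 2D Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously, up to constant factors, how the local moments of the lightly doped, strongly repulsive 2D Hubbard model lose entropy on cooling. At hole density $\delta$, the entropy per site lies below that of free moments and holes by an amount of order $\min\{1,\ \delta\sqrt{t/T}+(J/T)^2\}$, where $J=t^2/U$. Quenching therefore sets in at $T_*= t\delta^2+J$, and not at the band Kondo scale $t\delta$. For $J\le t\delta^2$ the holes enlarge the effective magnetic moment instead of screening it. In dimension $d\ge2$ the scale is $t\delta^{1+2/d}+J$, so the Kondo exponent is recovered only as $d\to\infty$.

---

A magnetic impurity in a metal loses its entropy $\ln2$ and its Curie moment near the Kondo temperature. The infinite dimensional Hubbard model maps onto an impurity problem and has a lattice version of this phenomenon, the *band* Kondo effect, in which doped holes screen the singly occupied sites [1]. At large $U$ and small hole density $\delta$, the spin entropy is then expected to disappear at a temperature of order $t\delta$, unless exchange removes it first [2]. No such mapping exists in two dimensions. One has to ask whether holes still screen the moments there, and at what temperature.

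Kyung [3] argued that they do, from weak to strong coupling. Within an approximation constrained by sum rules, he found numerically a quadratic scattering rate and an effective moment $T\chi$ linear in $T$. These features indicate a Fermi liquid but do not identify the mechanism that produces it. Recently Tulipman *et al.* [4] combined cluster diagonalization at $U=\infty$ with a spin stiffness estimate. They also arrived at a scale $t\delta$, below which they expect an effectively ordered spin background. Rigorous work includes the one-hole theorems of Nagaoka [5] and of Aizenman and Lieb [6], and band tail estimates for a one-hole model [7]. At finite density, Becca *et al.* [8] placed the $U=\infty$ ground state energy between those of hard core bosons and of polarized fermions. Above $-4t\delta$, these are of order $t\delta^2/|\ln\delta|$ and $t\delta^2$. To our knowledge, no bounds of matching order were available for the entropy at finite doping and low temperature. This Letter proves such bounds, for the entropy and for the effective moment, without approximating the Hamiltonian.

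We consider

$$H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+UD$$

on a periodic hypercubic lattice with $V=L^d$ sites, $L$ even and $d\ge2$. Here $D$ counts doubly occupied sites (doublons). The chemical potential fixes the mean density at $n=1-\delta$. The Gibbs state then minimizes the free energy among all states of that mean density. The minimum per site, $f(T)$, is concave, and the entropy per site is $s=-f'$.

All statements hold for sufficiently large $L$ at fixed $\delta,U,T$, and we omit terms that vanish as $L\to\infty$. The letters $c,C$ denote positive constants depending only on $d$, and $X\asymp Y$ means $cY\le X\le CY$. We set $t=1$ and define

$$J=\frac1U,\quad \gamma=\frac d{d+2},\quad \alpha=1-\gamma,\quad T_*=\delta^{1/\gamma}+J,\quad \theta=T+T_* .\tag{1}$$

In two dimensions $\alpha=\gamma=1/2$. Free moments and holes have entropy $s_0=n\ln2-n\ln n-\delta\ln\delta$.

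There are constants $\delta_0,U_0,T_0,\kappa>0$, depending only on $d$, such that three statements hold for all $0<\delta\le\delta_0$, $U_0\le U\le\infty$ and $0<T\le T_0$. The first and main one is

$$\boxed{\ s_0-s\ \asymp\ \min\Big\{1,\ \frac{\delta}{T^{\gamma}}+\frac{J^2}{T^2}\Big\}.\ }\tag{2}$$

The second concerns the uniform response. Add $-BS^z_{\rm tot}$ to $H$, and let $\bar\chi=2(f|_{B=0}-f|_{B=\kappa T})/(\kappa T)^2$. This is a weighted average of the susceptibility over $0\le B\le\kappa T$. Free moments give the constant $T\bar\chi_0=2n\kappa^{-2}\ln\cosh(\kappa/2)$. For $T\ge CT_*$,

$$\frac{c\delta}{T^\gamma}-\frac{CJ}T\ \le\ T\bar\chi-T\bar\chi_0\ \le\ \frac{C\delta}{T^\gamma}+\frac{CJ}T .\tag{3}$$

The third concerns the effective moment $M_\ell=\langle(S^z_\Lambda)^2\rangle/\ell^d$ of a cube $\Lambda$ of side $\ell$ in zero field. For the whole lattice this quantity equals $T\chi$. If $J\le\delta^{1/\gamma}$ and $T\le\delta^{1/(2\gamma)}$, then for some $\ell\asymp\theta^{-1/(d+2)}$,

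$$M_\ell\ \asymp\ \frac{\delta}{(T+T_*)^{2\gamma}} .\tag{4}$$

The exponents have a familiar heuristic origin. A hole in a polarized region of size $\ell$ costs kinetic energy $\ell^{-2}$ and entropic free energy $T\ell^d$. Balancing the two gives the thermal polaron proposed for vacancies in solid $^3$He [9]. The competition between $\delta^{1+2/d}$ and $J$ is known from arguments for phase separation [10]. The difficulty is to prove that no other state does parametrically better at finite density. In particular, the spin background might let many holes share one polarized region as if they were bosons. We exclude this by a local exclusion inequality, in the spirit of Ref. [11], which holds for every spin state.

We begin by separating the energy into its parts. Write the hopping as $A=A_0+A_++A_-$, where the terms change $D$ by $0$ and $\pm1$. Let $G=J(A_+-A_-)$ generate the usual strong coupling transformation [12], so that $[G,UD]=-A_+-A_-$. Nested commutators of a fixed number of bounded bond sums have norm $O(V)$. Taylor's formula therefore gives, in operator norm,

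$$e^GHe^{-G}=UD+A_0+[G,A_0]+J[A_+,A_-]+O(J^2V).$$

The transformation preserves entropy, particle number, total spin and translation invariance. From now on, states $\rho$ and averages refer to the transformed frame. A state of mean density $n$ and doublon density $\nu$ has density $\delta+\nu$ of empty sites. At $U=\infty$ we have $G=0$ and drop every term containing $\nu$.

The two commutators are sums of $O(V)$ terms $Y$. Each has norm $O(J)$, acts on at most three sites, and conserves the particle number there. Let $P$ project onto single occupancy of all these sites. The ranges of $(1-P)YP$ and $(1-P)Y^\dagger P$ contain only states with a doublon on these sites. By the Schwarz inequality, replacing each $Y$ by $PYP$ changes the energy per site by at most

$$CJ(\sqrt\nu+\delta+\nu)\le C(\nu+J\delta+J^2).$$

The only surviving terms create and remove a doublon on the same bond. They give $J(4\mathbf S_x\cdot\mathbf S_y-1)$ when both ends are singly occupied.

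The part of $A_0$ that moves doublons contributes $O(\nu)$ per site. Let $\tilde A_{xy}$ be the remaining part on a bond, which exchanges an empty site and a singly occupied one. Let $h_x$ project onto an empty site, and put $K_{xy}=\tilde A_{xy}+h_x+h_y\ge0$. Define

$$k=\frac1V\sum_{\langle xy\rangle}\langle K_{xy}\rangle,\qquad q=\frac4V\sum_{\langle xy\rangle}\langle\mathbf S_x\cdot\mathbf S_y\rangle .$$

The energy per site of any state of mean density $n$ is then

$$E/V=-2d\delta-dJ+U\nu+k+Jq+O(\nu+J\delta+J^2).\tag{5}$$

Next we prove the exclusion inequality. Take a cube $\Lambda$ with $v=\ell^d$ sites, where $\ell\ge\ell_0$ and $\ell_0$ is a large constant. Let $K_\Lambda$ be the sum of $K_{xy}$ over its internal bonds. Let $N_\Lambda$ and $D_\Lambda$ count its holes and doublons. Let $F_\Lambda$ project onto the states with exactly one hole, no doublon, and total spin at least $v/4$. We claim that

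$$N_\Lambda\ \le\ C\ell^2K_\Lambda+F_\Lambda+vD_\Lambda .\tag{6}$$

In words, each hole costs $c/\ell^2$ unless it is alone in a strongly polarized cube. The four operators commute, and the claim is trivial if there is a doublon or no hole.

For $N\ge1$ holes and no doublon, use the vectors

$$\prod_{i=1}^N(\epsilon_{x_i}c_{x_i\uparrow})\prod_{x\in\Lambda}c^\dagger_{x\sigma_x}|0\rangle .$$

Here $\epsilon_x=\pm1$ is the sublattice sign, the second product has a fixed order, and $\sigma_{x_i}=\uparrow$. They are antisymmetric in the hole positions. The operator $\tilde A_{xy}$ exchanges a hole and a spin with matrix element $-1$. A state is thus a function $\psi(\xi)$ of arrangements $\xi$ of spins and labeled holes, antisymmetric in the labels, and

$$\langle\psi,K_\Lambda\psi\rangle=\frac12\sum_\xi\ \sum_{\langle xy\rangle\text{ touching a hole}}|\psi(\xi)-\psi(\xi^{xy})|^2 ,\tag{7}$$

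where $\xi^{xy}$ has the contents of $x$ and $y$ exchanged. On a bond joining two holes $\psi(\xi^{xy})=-\psi(\xi)$, which correctly reproduces $h_x+h_y=2$.

We bound Eq. (7) by comparison along paths, as is done for the fifteen puzzle [13]. Single out hole 1 if $N=1$, and holes 1 and 2 otherwise. Let $X$ denote their positions, and regard $\psi(X)$ as a vector indexed by the contents of the other sites. An exchange across a bond that moves a chosen hole is an edge $e$ from $X$ to some $X'$. It permutes the other contents by a unitary $W_e$. Put

$$j(e)=\|\psi(X')-W_e\psi(X)\|,\qquad \mathcal E=\sum_e j(e)^2 .$$

All holes contribute equally to Eq. (7), and a bond touches at most two of them. Hence $\mathcal E\le4\langle\psi,K_\Lambda\psi\rangle/N$. For a path from $X$ to $X'$ with total permutation $W$, the triangle inequality gives

$$\|\psi(X')-W\psi(X)\|\le\sum_{e\in\rm path}j(e).\tag{8}$$

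A *coordinate path* between two sites adjusts their coordinates one after another, by default in the order $1,\dots,d$. Suppose its endpoints are independent and uniform in cubes of side at least $c\ell$. It then meets a given site with probability at most $C\ell^{1-d}$, since meeting that site fixes $d-1$ endpoint coordinates.

First let $N=1$, with $\psi$ in the subspace of total spin less than $v/4$. Let $P_{yz}=\frac12+2\mathbf S_y\cdot\mathbf S_z$ exchange two spins. With the hole at $x$, the mean of $\mathbf S_y\cdot\mathbf S_z$ over distinct $y,z\ne x$ is at most

$$\frac{\frac v4(\frac v4+1)-\frac34(v-1)}{(v-1)(v-2)}<\frac1{16}.$$

The mean of $\|(1-P_{yz})\psi(x)\|^2$ is therefore at least $\frac34\|\psi(x)\|^2$. Call $(y,z)$ good if $x,y,z$ are distinct, $|y_d-z_d|\ge2$, and $z$ is off the coordinate path from $x$ to $y$. Only a fraction $O(1/\ell)$ of pairs is not good. For large $\ell_0$ it follows that

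$$\frac1{v^2}\sum_{(y,z)\ \rm good}\|(1-P_{yz})\psi(x)\|^2\ge\frac12\|\psi(x)\|^2 .\tag{9}$$

For a good pair, let $y=u_0,u_1,\dots,u_R=z$ be the coordinate path. Move the hole as follows.

1. Follow the coordinate path from $x$ toward $y$, stopping one step before $y$.
2. For $i=0,\dots,R-2$, walk around $u_i$ to $u_{i+1}$ and then step onto $u_i$. The walk takes at most four steps along plaquettes of $\Lambda$ containing $u_i$, and avoids $u_i$ itself. This carries the spin from $y$ to $u_{R-1}$.
3. Go from $u_{R-2}$ through $u_{R-2}+\hat e$ to $u_{R-1}+\hat e$, where $\hat e=\pm\hat e_1$ points into $\Lambda$.
4. Circle the plaquette $\{u_{R-1}+\hat e,\ z+\hat e,\ z,\ u_{R-1}\}$ once, and then retrace steps 3, 2 and 1.

Steps 1–3 do not disturb $z$, because the last coordinate of each of $u_0,\dots,u_{R-2}$ differs from $z_d$ by at least two. The net permutation is thus a three-cycle $\zeta$ of the spins at $y$, $z$ and one further site.

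A state of three spins $\frac12$ that is invariant under $\zeta$ is fully symmetric. On the orthogonal complement, $|1-\zeta|=\sqrt3$. Consequently $\|(1-P_{yz})\psi(x)\|\le2\|(1-\zeta)\psi(x)\|$.

The loop has length at most $C\ell$, uses each bond at most $C$ times, and stays within bounded distance of two coordinate paths. Apply Eq. (8) and the Schwarz inequality, and average over independent uniform $x,y,z$. With Eq. (9) this gives

$$\frac{\|\psi\|^2}{2v}\le C\ell\cdot\ell^{1-d}\,\mathcal E ,$$

which proves Eq. (6) for $N=1$.

Now let $N\ge2$. We exchange two holes through a junction of three arms, a device also used to define statistics on a lattice [14]. Put $m=\lfloor\ell/5\rfloor$. Choose a cube $Q$ of side $m$ such that

$$Q,\qquad Q_1=Q+2m\hat e_1,\qquad Q_2=Q-2m\hat e_1,\qquad Q_3=Q+2m\hat e_2$$

all lie in $\Lambda$. Pick $o\in Q$ and $a_i\in Q_i$ independently and uniformly. Arm $i$ is a coordinate path from $o$ to $a_i$. Arms 1 and 2 adjust coordinate 1 first, and arm 3 adjusts coordinate 2 first. The arms meet only at $o$. Write $\phi=\psi(a_1,a_2)$.

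Move hole 1 along $a_1\to o\to a_3$, then hole 2 along $a_2\to o\to a_1$, and then hole 1 along $a_3\to o\to a_2$. Each arm acts as a stack. An incoming hole pushes the content of $o$ onto the arm, and an outgoing hole returns the top item of the arm to $o$. Let $I$ and $I'$ be the initial contents of $o$ and $o+\hat e_2$. The first move pushes $I$ onto arm 1 and retrieves $I'$. The second pushes $I'$ onto arm 2 and retrieves $I$. The third pushes $I$ onto arm 3 and retrieves $I'$.

Apart from exchanging the two holes, the path therefore performs only the transposition $\tau$ of $o$ and $o+\hat e_2$. Since $\psi(a_2,a_1)=-\phi$, Eq. (8) bounds $\|(1+\tau)\phi\|$.

A second path takes hole 1 down arm 1 to $o+\hat e_1$, once around the plaquette spanned by $\hat e_1,\hat e_2$ at $o$, and back to $a_1$. It performs a three-cycle $\zeta$ on $\Delta=\{o,\ o+\hat e_2,\ o+\hat e_1+\hat e_2\}$. Let $\Sigma$ be the sum of $j(e)$ over both paths. Then

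$$\|(1+\tau)\phi\|\le\Sigma,\qquad\|(1-\zeta)\phi\|\le\Sigma .$$

Let $\Pi$ project onto arrangements with spins on all three sites of $\Delta$. It commutes with $\tau$ and $\zeta$. Three spins $\frac12$ cannot be totally antisymmetric, so $(1-\tau)(1+\zeta+\zeta^2)\Pi=0$. Equivalently,

$$6\Pi=\big[3(1+\tau)+(1-\tau)(2-\zeta-\zeta^{-1})\big]\Pi ,$$

and hence $\|\Pi\phi\|\le\frac76\Sigma$.

Consider next the component of $\phi$ in which one of the holes $3,\dots,N$ occupies a given site of $\Delta$. The second path leaves that hole in place until hole 1 first enters the site. That step exchanges two holes and reverses the sign of $\psi$, so its $j(e)$ is at least twice the norm of the component just before the step. By Eq. (8), the original component has norm at most $\Sigma$. Summing over the three sites, we obtain $\|\phi\|\le5\Sigma$.

Both paths have length at most $C\ell$ and use each edge at most $C$ times. While one hole moves on an arm or on the plaquette, the other rests at the end of a different arm. Its position is independent of that part of the route. A given edge $e$ is therefore used with probability at most $C\ell^{1-d}\ell^{-d}$. Squaring and averaging yields

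$$\sum_{X\in Q_1\times Q_2}\|\psi(X)\|^2\le Cm^{2d}\,\ell\cdot\ell^{1-2d}\,\mathcal E\le C\ell^2\mathcal E .\tag{10}$$

To reach the other positions we use the theorem of Caputo, Liggett and Richthammer [15]. On a finite connected graph, the process that exchanges labels across each bond at unit rate has the same spectral gap as the graph Laplacian. For the cube this gap is at least $4/\ell^2$. Apply the theorem to $g(X)=\|\psi(X)\|$, which changes by at most $j(e)$ along an edge. With $\bar g$ its mean, we get $\sum_X(g-\bar g)^2\le\ell^2\mathcal E/4$.

The set $Q_1\times Q_2$ contains a fixed fraction of all positions, so Eq. (10) now gives $v^2\bar g^2\le C\ell^2\mathcal E$. Thus

$$\|\psi\|^2\le C\ell^2\mathcal E\le C\ell^2\langle\psi,K_\Lambda\psi\rangle/N ,$$

and Eq. (6) is proved.

We turn to the free energy. Define

$$\Phi(T)=f(T)+2d\delta+dJ+Ts_0 .$$

It is concave, and $\Phi'=s_0-s$. In the two bounds that follow, $T$ and $T_*$ are at most a sufficiently small constant $T_1$, and $U_0$ is large.

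For the lower bound, let $\rho$ be the transformed Gibbs state. Compare it with the product state $p$ whose site probabilities are $p_0=\delta+J^3$ for a hole, $p_2=J^3$ for a doublon, and $p_\uparrow=p_\downarrow$. Let

$$r=V^{-1}\,{\rm Tr}\,\rho(\ln\rho-\ln p)\ge0$$

be the relative entropy per site. Put $\lambda=\ln[p_\uparrow^2/(p_0p_2)]$, so that $0\le\lambda\le6\ln U$. Direct evaluation gives $r=s(p)-s+\lambda(\nu-J^3)$. Since $s(p)=s_0+O(J^3\ln U)$,

$$s_0-s=r-\lambda\nu+O(J^2).\tag{11}$$

The state $\rho$ commutes with particle number, so entropy is subadditive over disjoint regions. The relative entropies of such regions therefore add up to at most $Vr$. Split the bonds into $2d$ perfect matchings and apply Pinsker's inequality on each bond. This gives $|q|\le C\min(1,\sqrt r)$, and hence $J|q|\le Tr/2+CJ^2/(J+T)$. Equations (5) and (11) then imply

$$\Phi\ \ge\ \tfrac12\,(U\nu+k+Tr)-\frac{CJ^2}{J+T}-CJ\delta .\tag{12}$$

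Average Eq. (6) in $\rho$, using translation invariance and $K_{xy}\ge0$. Whenever $\ell\ge\ell_0$ and $\ell^{d-2}\le U$, we find

$$\delta\ \le\ C\ell^2(k+U\nu)+\langle F_\Lambda\rangle/v .\tag{13}$$

Polarized cubes are rare in $p$. Among $v-1$ free spins, each multiplet of spin at least $v/4$ has at most $v$ states, one of which has $S^z\ge v/4$. Hoeffding's inequality bounds the total weight of these multiplets by $ve^{-v/8}$. If $\delta\ge J^3$, it follows that $\langle F_\Lambda\rangle_p\le2\delta v^2e^{-v/8}$.

Suppose that $\langle F_\Lambda\rangle\ge\delta v/2$. Relative entropy cannot increase under the measurement of $F_\Lambda$, so for large $\ell_0$,

$$vr\ \ge\ \langle F_\Lambda\rangle\Big(\ln\frac{\langle F_\Lambda\rangle}{\langle F_\Lambda\rangle_p}-1\Big)\ \ge\ \frac{\delta v^2}{32}.$$

Otherwise Eq. (13) gives $k+U\nu\ge c\delta/\ell^2$. In both cases

$$U\nu+k+Tr\ge c\delta\min(\ell^{-2},\,T\ell^d).$$

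For $T\ge J/2$, choose $\ell=\lceil\ell_0T^{-1/(d+2)}\rceil$. For large $U_0$ this satisfies $\ell^{d-2}\le U$, and $CJ\delta$ is small compared with $\delta T^\alpha$. We conclude that

$$\Phi(T)\ \ge\ c_1\delta T^\alpha-\frac{CJ^2}T\qquad(T\ge J/2),\tag{14}$$

with $c_1>0$ depending only on $d$. If $\delta<J^3$, then $\delta T^\alpha\le J^2/T$, and Eq. (14) follows directly from Eq. (12).

For the upper bound, tile the lattice with cubes whose side $\ell$ is the largest even integer not exceeding $\frac12\theta^{-1/(d+2)}$. Then $\delta v\le1/4$. Leftover sites are put in a product state of density $n$ and contribute $O(\ell/L)$. Prepare the cubes independently.

With probability $\delta v$, a cube is fully polarized and contains one hole in the lowest Dirichlet mode. Its energy in $K$, including the bonds that leave the cube, is $2d[1-\cos(\pi/(\ell+1))]$. Otherwise the cube has no hole and is covered by independent dimers in the state $(1-4\eta\,\mathbf S_x\cdot\mathbf S_y)/4$, with $0\le\eta\le1$. Each dimer has $\langle4\mathbf S_x\cdot\mathbf S_y\rangle=-3\eta$ and entropy at least $2\ln2-3\eta^2$.

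This trial state has mean density $n$ and no doublons. Hopping between cubes has zero mean. The choice between the two kinds of cube supplies entropy at least $-\delta\ln(\delta v)$ per site. Therefore

$$k\le\frac{d\pi^2\delta}{\ell^2},\qquad q\le-\eta+d\delta v,\qquad s_0-s_{\rm trial}\le2\delta v+\tfrac32\eta^2 .$$

Insert these in Eq. (5) with $\eta=J/[3(J+T)]$. The terms containing $\eta$ sum to at most $-J^2/[6(J+T)]$, which absorbs the error $O(J^2)$ for small $T_1$. The remaining terms are at most $C\delta\theta^\alpha$. Thus

$$\Phi(T)\ \le\ C\delta\theta^\alpha-\frac{cJ^2}{J+T}.\tag{15}$$

The entropy law now follows from concavity. For $T\ge T_*$, Eqs. (14) and (15) give

$$\Phi'(T)\le\frac{\Phi(T)-\Phi(T/2)}{T/2}\le C\Big(\frac\delta{T^\gamma}+\frac{J^2}{T^2}\Big).$$

For $\Gamma>1$ with $\Gamma T\le T_1$, they also give

$$(\Gamma-1)T\,\Phi'(T)\ge\Phi(\Gamma T)-\Phi(T)\ge(c_1\Gamma^\alpha-C)\,\delta T^\alpha+\Big(c-\frac C\Gamma\Big)\frac{J^2}T .$$

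Fix $\Gamma$ so large that both coefficients are positive. Take $T_0\le T_1/\Gamma$, and choose $\delta_0,U_0$ so that $T_*\le T_0$. This proves Eq. (2) for $T\ge T_*$.

At $T=T_*$, the quantity $\delta T^{-\gamma}+J^2T^{-2}$ lies between $1/4$ and $2$. For $T<T_*$ we therefore have $c\le\Phi'(T_*)\le\Phi'(T)\le s_0\le\ln3$. This completes the proof of Eq. (2).

To obtain the uniform moment, put

$$\Phi_B=f|_{B=\kappa T}+2d\delta+dJ+Ts_0+nT\ln\cosh(\kappa/2),$$

so that $T\bar\chi-T\bar\chi_0=2(\Phi-\Phi_B)/(\kappa^2T)$. Bound the entropy by that of one site, maximize over the polarization of that site, and apply Eq. (11) to the unpolarized product state with the same occupations. This gives

$$s+\kappa\langle S^z_x\rangle\le s_0+\lambda\nu+CJ^2+n\ln\cosh(\kappa/2).$$

With Eq. (5) it follows that $\Phi_B\ge-CJ$. Equation (15) then gives the upper bound in Eq. (3).

For the lower bound we modify the trial state. Polarized cubes point along the field, and the other cubes contain independent spins in equilibrium with it. Polarizing a site now costs only $T\ln(1+e^{-\kappa})\le Te^{-\kappa}$. Hence

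$$\Phi_B\le\frac{d\pi^2\delta}{\ell^2}+\delta T\,(ve^{-\kappa}+1+\ln v)+CJ .$$

Take $\ell=\lceil(e^\kappa/T)^{1/(d+2)}\rceil$. The first two terms are then at most $Ce^{-\alpha\kappa}\delta T^\alpha$, with $C$ independent of $\kappa$. Fix $\kappa$ large, and then decrease $T_0$ (with $\delta_0$ and $1/U_0$) to control $T(1+\ln v)$. The requirement $\delta v\le1$ holds for $T\ge CT_*$. We obtain $\Phi_B\le\frac12c_1\delta T^\alpha+CJ$, and Eq. (14) completes the proof of Eq. (3).

Finally we prove Eq. (4). Its hypotheses imply $J\le\delta\theta^\alpha$, so Eqs. (12) and (15) give

$$U\nu+k+Tr\le C\delta\theta^\alpha .\tag{16}$$

Choose $\ell=\lfloor c_2\theta^{-1/(d+2)}\rfloor$, with $c_2$ so small that the first term on the right of Eq. (13) is at most $\delta/2$. For small $\delta_0$ we have $\ell\ge\ell_0$ and $\ell^{d-2}\le U$. Then $\langle F_\Lambda\rangle\ge\delta v/2$, and rotation invariance gives

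$$M_\ell=\frac{\langle\mathbf S_\Lambda^2\rangle}{3v}\ge\frac{\delta v^2}{96}.$$

Here $\delta v^2\asymp\delta\theta^{-2\gamma}$, and the assumed range of $T$ ensures $\delta v^2\ge c$.

For the converse, Hoeffding's bound $\langle e^{aS^z_\Lambda}\rangle_p\le e^{a^2v/8}$ and a Gaussian integration give $\langle e^{(S_\Lambda^z)^2/v}\rangle_p\le\sqrt2$. The variational inequality for relative entropy then gives $M_\ell\le vr+\frac12\ln2$. If $T\ge T_*$, Eq. (16) yields $r\le C\delta v$, so $M_\ell\le C\delta v^2$. If $T<T_*$, then $\delta v\ge c$, and the trivial bound $M_\ell\le v/4$ suffices.

It remains to undo the transformation. Since $\|[G,S^z_\Lambda]\|\le CJv$, doing so changes $\sqrt{M_\ell}$ by at most $CJ\sqrt v$. This is negligible compared with $\sqrt\delta\,v$, because $J\le\delta\le\delta_0$. Equation (4) follows.

These results answer the opening question at strong coupling and small doping. We restore $t$ and take $d=2$ with $J\ll t\delta$. At any fixed multiple of the Kondo scale $t\delta$, however small, the entropy lost is of order $\sqrt\delta+(J/t\delta)^2$, which tends to zero. Throughout $T_*\ll T\ll t\delta$ the moments keep almost all of their entropy and, by Eq. (3), their Curie response. This excludes both a screened liquid and the ordered background of Ref. [4] in that window as $\delta\to0$.

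For $J\le t\delta^2$, the correction to the uniform moment in Eq. (3) is positive once $T\gg T_*$. Below $T=t\delta$ the block moment is of order $t\delta/(T+T_*)$. It grows on cooling and reaches order $1/\delta$, whereas Kondo screening would reduce it.

The results have definite limits. The constants are not optimized, and we make no claim at the parameters computed in Ref. [3], such as $U=8t$ and $n=0.8$. Equation (2) shows that a fixed fraction of the spin entropy is gone at $T_*$, but does not describe how the remainder disappears. We do not determine the self-energy, and a Fermi liquid below $T_*$ remains possible.

To summarize, we have obtained the entropy loss of the lightly doped 2D Hubbard model up to constant factors, uniformly in doping, low temperature and large repulsion. Quenching of the moments begins at $t\delta^2+t^2/U$. For $t^2/U\le t\delta^2$ the holes remove entropy by aligning the moments around them. In every finite dimension $d\ge2$, the hole-driven scale $t\delta^{1+2/d}$ lies parametrically below the band Kondo scale.

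---

[1] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[2] A. Georges, arXiv:1112.5212.

[3] B. Kyung, *Band Kondo Effect in the Doped 2D Hubbard Model*, arXiv preprint (February 1998).

[4] E. Tulipman, V. Oganesyan, T. P. Devereaux, and S. A. Kivelson, arXiv:2609.19264.

[5] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[6] M. Aizenman and E. H. Lieb, Phys. Rev. Lett. **65**, 1470 (1990).

[7] O. N. Feldheim and S. Sodin, arXiv:2010.01552. The band tail problem goes back to W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[8] F. Becca, L. Capriotti, S. Sorella, and A. Parola, arXiv:cond-mat/0009359.

[9] A. F. Andreev, JETP Lett. **24**, 564 (1976); M. Héritier and P. Lederer, J. Physique Lett. **38**, L209 (1977).

[10] P. B. Visscher, Phys. Rev. B **10**, 943 (1974); V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

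[11] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); D. Lundholm and J. P. Solovej, Commun. Math. Phys. **322**, 883 (2013).

[12] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[13] B. Morris and A. Raymer, arXiv:1307.7137. For the general method see P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[14] M. Levin and X.-G. Wen, Phys. Rev. B **67**, 245316 (2003).

[15] P. Caputo, T. M. Liggett, and T. Richthammer, J. Amer. Math. Soc. **23**, 831 (2010).
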